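# Type IIB flux compactifications on rotating twistor bundles and Aloff–Wallach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every plane triangle determines an exact solution of type IIB supergravity with only five-form flux. The internal space is $SU(3)$, a $T^2$ bundle over the twistor space of $\mathbf{CP}^2$, and its torus is also fibred over $AdS_2$. The equilateral triangle gives the Einstein solution of Imaanpur, which thus belongs to a two-parameter non-supersymmetric family. Collinear triangles give an $AdS_3$ vacuum on every Aloff–Wallach space $N(p,q)$ with $pq(p+q)\neq0$. We prove that this vacuum is unique with its symmetry and that no wrapped D3-brane can nucleate in it. The entropies and central charges follow in closed form. We also classify the five-form solutions on the direct product $AdS_2\times SU(3)$ with $SU(3)\times T^2$ symmetry, and find a further one with $SU(3)\times SO(3)$ symmetry.

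## 1 Introduction

Explicit anti-de Sitter solutions without supersymmetry are needed to test non-supersymmetric holography, and to test the conjecture that all such vacua decay [1]. They are hard to obtain because there are no first-order equations to work with. On a homogeneous space the field equations become algebraic, but usually they can still be solved only numerically.

Imaanpur [2] compactified type IIB supergravity on a $U(1)$ bundle over $N(1,1)$, which is $SU(3)$ up to a finite quotient. With five-form flux he found three isolated $AdS_2$ solutions, one Einstein and two numerical. He also found a one-parameter family with 3-form fluxes, and a single $AdS_3\times N(1,1)$ vacuum. His Einstein solution is a symmetric space, of the kind surveyed in [3]. Supersymmetric five-form horizons on torus bundles were constructed in [4], and a heterotic horizon with section $SU(3)$ in [5]. Supersymmetric $AdS_3$ solutions on circle bundles over products of Riemann surfaces appear in [6]. More recently, non-supersymmetric $AdS_5$ vacua of M-theory on the flag manifold were studied in [7].

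In this note we show that the Einstein solution and the $AdS_3$ vacuum of [2] are two members of one family, which can be written down completely. To find it we give independent sizes to the three root planes of the flag manifold and let the torus rotate. Section 2 describes the geometry. In section 3 we reduce the field equations and solve them for an arbitrary triangle, and in section 3.1 we compute the entropy. Section 3.2 classifies the invariant solutions without rotation. Section 3.3 adds 3-form fluxes, and section 3.4 shows that the triangle solutions break supersymmetry. In section 4 we obtain the $AdS_3\times N(p,q)$ vacua, prove their uniqueness and examine D3-brane nucleation. We conclude in section 5.

## 2 $T^2$ bundles over the flag manifold

The twistor space of $\mathbf{CP}^2$ is the flag manifold $SU(3)/T^2$, and the two circles fibred over it in [2] make up the maximal torus. We use a frame that treats the three roots symmetrically.

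Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\sum$ runs over the three such permutations. For complex numbers we write $\langle a,b\rangle=\mathrm{Re}(\bar ab)$ and $a\times b=\mathrm{Im}(\bar ab)=\langle \mathrm ia,b\rangle$.

### 2.1 $SU(3)$ as a $T^2$ bundle

Let $\sigma=U^{-1}dU$ be the Maurer–Cartan form, with entries $\sigma_{ii}=\mathrm i\theta_i$ and $\sigma_{jk}=E^i$, so that $\sum\theta_i=0$. Define $w_i=\frac{\mathrm i}{2}E^i\wedge\bar E^i$ and $\Omega=E^1\wedge E^2\wedge E^3$. Then $d\sigma=-\sigma\wedge\sigma$ gives

$$
\begin{aligned}
d\theta_i&=2(w_j-w_k), & dE^i&=-\mathrm i(\theta_j-\theta_k)\wedge E^i+\bar E^j\wedge\bar E^k,\\
dw_i&=\mathrm{Im}\,\Omega, & d\,\mathrm{Re}\,\Omega&=4\sum w_j\wedge w_k .
\end{aligned}\tag{1}
$$

The three root planes are inequivalent representations of $T^2$. The general metric invariant under $SU(3)$ on the left and $T^2$ on the right is therefore

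$$
ds_8^2=\sum x_i|E^i|^2+|z_2\theta_1-z_1\theta_2|^2 ,\tag{2}
$$

with $x_i>0$ and $z_1,z_2$ complex. Setting $z_3=-z_1-z_2$, we have $d(z_2\theta_1-z_1\theta_2)=2\sum z_iw_i$. The $z_i$ are the sides of a triangle, and $\Delta=z_j\times z_k$ is twice its signed area.

Let $s_1,s_2,s_3$ be the elementary symmetric polynomials of the $x_i$, and put

$$
e_i=x_iw_i,\qquad \psi_++\mathrm i\psi_-=\sqrt{s_3}\,\Omega,\qquad t_i=x_i/\sqrt{s_3}.
$$

Then $t_jt_k=1/x_i$, $e_i\wedge\psi_\pm=0$ and $\psi_+\wedge\psi_-=4e_1\wedge e_2\wedge e_3$. Moreover,

$$
de_i=t_i\psi_-,\qquad d\psi_+=4\sum t_i\,e_j\wedge e_k .\tag{3}
$$

On the flag manifold $\int w_1\wedge w_2\wedge w_3=\pi^3/2$, and the Ricci eigenvalue on the $i$-th plane is (see for instance [7])

$$
r_i=6t_jt_k+t_i^2-t_j^2-t_k^2 .\tag{4}
$$

### 2.2 Fibring the torus over $AdS_2$

Take $ds_2^2=L^2(-\rho^2dT^2+d\rho^2/\rho^2)$, with volume form $e_0=L^2d\rho\wedge dT$. For a complex constant $g_0$ we consider the smooth metric

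$$
ds_{10}^2=ds_2^2+\sum x_i|E^i|^2+|\zeta|^2,\qquad
\zeta=e^7+\mathrm ie^8=z_2\theta_1-z_1\theta_2+g_0L^2\rho\,dT .\tag{5}
$$

It has the form of an extremal rotating horizon, with symmetry $SL(2,\mathbf R)\times SU(3)\times T^2$. It is a direct product when $g_0=0$. The curvature of the torus bundle is

$$
d\zeta=g_0e_0+\sum g_ie_i,\qquad g_i=2z_i/x_i,\qquad \sum t_ig_i=0 .\tag{6}
$$

The Kaluza–Klein formulas give the Ricci tensor along $AdS_2$, the $i$-th plane and the torus, respectively:

$$
R_{\mu\nu}=\Big(\tfrac12|g_0|^2-\frac1{L^2}\Big)\eta_{\mu\nu},\qquad
R_{mn}=\big(r_i-\tfrac12|g_i|^2\big)\delta_{mn},\qquad
R_{ab}=\tfrac12\Big(\sum g_i^ag_i^b-g_0^ag_0^b\Big).\tag{7}
$$

Here $a,b=7,8$ label real and imaginary parts. The isotropy group $SO(1,1)\times T^2$ forbids mixed components in any invariant symmetric tensor.

## 3 Type IIB compactifications to $AdS_2$

With constant axio-dilaton and no 3-form flux, the field equations are

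$$
dF_5=0,\qquad F_5=*F_5,\qquad R_{MN}=\tfrac1{96}F_{MPQRS}F_N{}^{PQRS}.
$$

An invariant self-dual five-form can be written as $F_5=e_0\wedge\omega+*_8\omega$, where the orientation is $e^{78}\wedge e_1\wedge e_2\wedge e_3$ and $e^{78}=e^7\wedge e^8$. The invariant 3-forms are $e^a\wedge e_i$ and $\psi_\pm$. A term $\psi_-$ in $\omega$ would leave an uncancelled $e^{78}\wedge e_j\wedge e_k$ in $dF_5$. The general ansatz is thus

$$
F_5=e_0\wedge\Big(\sum\langle\xi_i,\zeta\rangle\wedge e_i+\gamma\psi_+\Big)
+\sum\langle \mathrm i\xi_i,\zeta\rangle\wedge e_j\wedge e_k+\gamma\,\psi_-\wedge e^{78},\tag{8}
$$

with $\xi_i$ complex and $\gamma$ real.

We compute $dF_5$ using (3) and (6). Its components along $e_0\wedge e_j\wedge e_k$, $e_0\wedge e^a\wedge\psi_-$ and $e_1\wedge e_2\wedge e_3$ give

$$\langle\xi_j,g_k\rangle+\langle\xi_k,g_j\rangle+\xi_i\times g_0+4\gamma t_i=0,\tag{9}$$

$$\sum t_i\xi_i=\mathrm i\gamma g_0,\tag{10}$$

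$$\sum\xi_i\times g_i=0 .\tag{11}$$

Let $W=|\omega|^2=4\gamma^2+\sum|\xi_i|^2$. The source in the Einstein equation is $-\frac14W\eta_{\mu\nu}$ along $AdS_2$, and $\frac14W\delta_{mn}-\frac14\omega_{mpq}\omega_n{}^{pq}$ in the other eight directions. Comparing with (7), and splitting the torus equation into its trace and traceless parts, we find

$$2r_i-|g_i|^2=\tfrac12\big(|\xi_j|^2+|\xi_k|^2-|\xi_i|^2\big),\tag{12}$$

$$\sum|g_i|^2-|g_0|^2=4\gamma^2,\tag{13}$$

$$\sum(g_i^2+\xi_i^2)=g_0^2,\tag{14}$$

$$1/L^2=\tfrac14W+\tfrac12|g_0|^2 .\tag{15}$$

Our main result is that, for any three non-zero complex numbers with $z_1+z_2+z_3=0$, equations (9)–(15) are solved by

$$
\boxed{\begin{gathered}
x_i=|z_i|^2,\qquad g_i=\frac2{\bar z_i},\qquad \xi_i=\mathrm i(g_j-g_k),\qquad \gamma=-\frac{2\Delta}{\sqrt{s_3}},\\
g_0=\mathrm i\Sigma,\qquad \Sigma\equiv g_1+g_2+g_3,\qquad \frac1{L^2}=\sum\frac4{|z_i|^2}.
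\end{gathered}}\tag{16}
$$

To prove this we use four identities for a triangle:

$$
\begin{gathered}
2\langle z_j,z_k\rangle=x_i-x_j-x_k,\qquad |z_j-z_k|^2=2x_j+2x_k-x_i,\\
(z_j-z_k)\bar z_i=x_k-x_j+2\mathrm i\Delta,\qquad 4\Delta^2=2s_2-\sum x_i^2 .
\end{gathered}\tag{17}
$$

The first two terms of (9) equal $g_k\times g_i+g_i\times g_j$. The third is
$$(g_j-g_k)\times\Sigma=2g_j\times g_k-g_i\times g_j-g_k\times g_i .$$
Their sum is $2g_j\times g_k=8\Delta/(x_jx_k)=-4\gamma t_i$, so (9) holds.

For (10), multiply the third identity in (17) by $g_i$ and sum over $i$. This gives $\sum g_i(x_k-x_j)=-2\mathrm i\Delta\Sigma$, which is the required relation $\sum t_i(g_j-g_k)=\mathrm i\gamma\Sigma$. Equation (11) becomes $\sum\langle g_j-g_k,g_i\rangle=0$, which holds identically.

For the Einstein equations, note that
$$|\xi_i|^2=\frac{4|z_j-z_k|^2}{x_jx_k}=\frac{4x_i(2x_j+2x_k-x_i)}{s_3}.$$
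Both sides of (12) then equal $2(4x_jx_k+x_i^2-x_j^2-x_k^2)/s_3$. The left side of (13) is
$$-2\sum\langle g_j,g_k\rangle=\frac4{s_3}\sum x_i(x_j+x_k-x_i)=\frac{16\Delta^2}{s_3}=4\gamma^2 .$$
Equation (14) reduces to

$$g_1g_2+g_2g_3+g_3g_1=0,\tag{18}$$

which is the closure of the triangle, $\sum 1/g_i=0$. Finally, (13) and $\sum|\xi_i|^2=3\sum|g_i|^2-|\Sigma|^2$ turn (15) into $1/L^2=\sum|g_i|^2$. This completes the proof.

Condition (18) is a complex version of the constraint on the curvatures of three Riemann surfaces in the supersymmetric solutions of [6]. The base and the flux here are different.

Apart from the overall scale, (16) has two parameters, which describe the shape of the triangle. By (13) and (17), $|g_0|^2=2\sum(x_j-x_k)^2/s_3$, so the rotation vanishes only for an equilateral triangle. With $x_i=1$ the metric (2) is bi-invariant and $1/L^2=12$, which is the Einstein solution of [2]. Dualities acting on the torus fibre preserve the ratios $x_i/x_j$, so they do not generate the family from this point.

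### 3.1 Charges and entropy

We take $\Delta>0$. By (1), the form
$$\omega_0=\tfrac12\sum(\theta_j-\theta_k)\wedge w_i-\tfrac12\mathrm{Re}\,\Omega$$
is closed, and it has period $2\pi^2$ on a root $SU(2)$. Hence $\omega_0/2\pi^2$ is Poincaré dual to the generating five-cycle.

At fixed $T$ and $\rho$ we have $\theta_i=z_i\times\zeta/\Delta$, and the internal volume is $V=2\pi^5s_3\Delta$. Using (17),

$$
\langle\omega_0,\omega\rangle=\sum\frac{\langle z_j-z_k,\,g_j-g_k\rangle}{2\Delta x_i}+\frac{4\Delta}{s_3}
=\frac{2s_2+\sum x_i^2+4\Delta^2}{\Delta s_3}=\frac{4s_2}{\Delta s_3}.
$$

The five-form flux is therefore $V\langle\omega_0,\omega\rangle/2\pi^2=4\pi^3s_2$. Equating it to $(2\pi\ell_s)^4g_sQ$, with $Q$ the integer D3-brane charge, gives

$$s_2=4\pi g_s\ell_s^4\,Q .\tag{19}$$

This fixes the size of the triangle and leaves its shape free.

Let $y_i=x_jx_k/s_2$, so that $\sum y_i=1$. With $G_{10}=8\pi^6g_s^2\ell_s^8$, the entropy is

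$$
S=\frac V{4G_{10}}=\pi Q^2\frac{s_3\Delta}{s_2^2}
=\frac{\pi Q^2}2\sqrt{4y_1y_2y_3-(y_1y_2+y_2y_3+y_3y_1)^2}.\tag{20}
$$

The rotation in (5) is the shift $\theta_i\to\theta_i+\kappa_i\rho\,dT$, where

$$
\kappa_i=\frac{L^2\langle z_i,\Sigma\rangle}\Delta=\frac{s_1-2x_i-s_1y_i}{4\Delta}.
$$

Differentiating (20) at fixed $Q$, we get

$$
dS=\frac{\pi Q^2}{4\Delta}\sum(2x_i+s_1y_i)\,dy_i=2\pi\sum\kappa_i\,dJ_i,\qquad J_i=\frac{Q^2}2\Big(\frac13-y_i\Big).\tag{21}
$$

This is the first law for extremal horizons [8]. It identifies the $J_i$ as the angular momenta conjugate to the $\kappa_i$, normalized to vanish for the static solution. The family thus fills the interior of a deltoid in the plane of angular momenta, with the Einstein solution at its centre. The boundary, where (20) vanishes, corresponds to collinear triangles.

### 3.2 Direct product solutions

We now find all solutions of (9)–(15) with $g_0=0$. This class is larger than the ansatz of [2], which assumes $x_1=x_2$ and a diagonal torus metric.

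Let $G$ and $\Xi$ be the real $3\times2$ matrices with rows $g_i$ and $\xi_i$. The matrix $G$ has rank two, and $\gamma\ne0$ by (13). By (6) and (10), the columns of both matrices lie in the plane orthogonal to $t=(t_1,t_2,t_3)$. Let $\Pi$ be the projector on that plane.

Equations (11), (13) and (14) say that $Z=G+\mathrm i\Xi$ obeys $Z^\dagger Z=W/2$. It follows that $ZZ^\dagger=\frac12W\Pi$. Writing $ZZ^T=D+\mathrm iC$ with $D$ and $C$ real, we obtain

$$[D,C]=0,\qquad D^2+C^2=\tfrac14W^2\,\Pi .\tag{22}$$

The matrices $D$ and $C$ determine $Z$ up to an orthogonal change of the frame $e^7,e^8$.

A symmetric matrix that annihilates $t$ is fixed by its diagonal entries, and also by its off-diagonal entries. Let $\tau_1,\tau_2,\tau_3$ be the elementary symmetric polynomials of the $t_i$, and let $R=\sum r_i$. Then (9), (12) and (13) give

$$
\begin{gathered}
C=4\gamma\tau_3K,\qquad K_{ii}=2/t_i^2,\qquad K_{jk}=-1/(t_jt_k),\\
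D_{ii}=2r_i-2R+4\gamma^2,\qquad W=4(R-\gamma^2).
\end{gathered}\tag{23}
$$

*Three distinct $t_i$.* Scale so that $\tau_2=1$, and define
$$u=\sum t_i^2=\tau_1^2-2,\qquad m=\frac{6\tau_3}{\tau_1-\tau_3}>0 .$$
Each $t_i$ is a root of $(X+\tau_1)\prod_l(X-t_l)$, and expanding this polynomial gives
$$6\tau_3/t_i=m\big(u+1-t_i^2+\tau_1\tau_3/t_i^2\big).$$

Since $K$ is not proportional to $\Pi$, the first equation in (22) forces $D=\alpha\Pi+\beta K$. The three vectors with components $1$, $t_i^2$ and $t_i^{-2}$ are linearly independent. Comparing diagonal entries therefore gives
$$\alpha=-2(2-m)u,\qquad \beta=m\tau_1\tau_3,\qquad 2\gamma^2=6-2u-m,\qquad W=2(6+m).$$

The second equation in (22) is now a quadratic equation for $K$. It must be proportional to the characteristic equation of $K$ on the plane, where $K$ has determinant $3u/\tau_3^2$ and trace $2(1-2\tau_1\tau_3)/\tau_3^2$. Using $\tau_1\tau_3=m(u+2)/(6+m)$, the determinant and trace conditions become

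$$(8-m)^2u^2-6(m^2-4m+24)u-(6+m)^2=0,\tag{24}$$

$$8(6-2u-m)(6-3m-2mu)=m^2(u+2)(4u+3m-6).\tag{25}$$

We show that these are incompatible with real $t_i$. Equation (24) has at most one positive root $u$. At $u=27/11$ its left side is $-(468+5988m+1174m^2)/121<0$, so $u>27/11$.

At fixed $u$, the quantity $m$ increases with $\tau_3$. For real roots, $\tau_3$ is largest when $t\propto(1,1,x)$ with $x\geq1$. In that case $u=(2+x^2)/(1+2x)$ and $m=3x/(1+x)^2$. Thus $u>27/11$ requires $x>5$, and hence $m<5/12$.

At $u=2.65$ the left side of (24) is $31.84-60.76m-9.8775m^2$, which is positive for $m<5/12$. So $u<2.65$. With these bounds the left side of (25) exceeds $5.7$, while its right side is less than $4.8$. There is therefore no solution with three distinct $t_i$.

*Two equal $t_i$.* Scale so that $t=(1,1,x)$, which gives $R=4+12x-x^2$. The vectors $(x,x,-2)$ and $(1,-1,0)$ diagonalize $C$, $D$ and $GG^T=\frac14W\Pi+\frac12D$. Call the corresponding eigenvalues of $GG^T$ $a_+$ and $a_-$, so that $a_++a_-=4\gamma^2$. Then (22) reads

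$$
a_+\big(\tfrac12W-a_+\big)=\frac{4\gamma^2(2+x^2)^2}{x^2},\qquad a_-\big(\tfrac12W-a_-\big)=36\gamma^2x^2 .\tag{26}
$$

Put $a_+=(2+x^2)h$ and $\varphi=4+x^2-6x^3+x^4$. The value of $D_{33}$ in (23) gives $(1+x^2)\gamma^2=(2+x^2)h-\varphi$. The first equation in (26) then factorizes as
$$(h-2)\big[x^2(3+x^2)h+2\varphi\big]=0 .$$
On the first branch $\gamma^2=x^2(1+6x-x^2)/(1+x^2)$, and on the second $2\gamma^2=(4+x^2)h$. The remaining equation in (26) becomes, respectively,

$$(x-1)(7x^5+11x^4+2x^3-4x^2-3x-1)=0,\tag{27}$$

$$2x^8+11x^6+6x^5+36x^3-55x^2-60=0 .\tag{28}$$

By Descartes' rule of signs, the quintic and the octic each have exactly one positive root. These are $x\approx0.73$ and $x\approx1.26$. In the notation of [2] we have $x=4\lambda^2$, and these roots are the two solutions found there numerically. Together with $x=1$ they are, up to scale and discrete symmetries, the only direct product five-form solutions with $SU(3)\times T^2$ symmetry.

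A fourth direct product solution appears if $T^2$ is replaced by $SO(3)$. Multiply the bi-invariant metric by $\eta$ along the fibres of $SU(3)\to SU(3)/SO(3)$, as in Jensen's construction of Einstein metrics [9]. The Ricci eigenvalues are then $1/(2\eta)+5\eta/2$ on the fibre and $6-3\eta$ on the base.

Take $\omega$ proportional to the bi-invariant form $\omega_0$. It is co-closed, because $\Lambda^2(\mathbf3\oplus\mathbf5)$ contains no $SO(3)$ singlet. The parts of $\omega_0$ with three fibre legs and with one have squared norms $1/(4\eta^3)$ and $15/(4\eta)$. For $\omega=4\sqrt{A\eta^3}\,\omega_0$ the Einstein equations are
$$\frac1{2\eta}+\frac{5\eta}2=A(5\eta^2-1),\qquad 6-3\eta=A(1+3\eta^2).$$
Eliminating $A$ gives $(\eta-1)(3\eta+1)(15\eta^2-10\eta-1)=0$. Besides $\eta=1$, we find

$$\eta=\frac{5+2\sqrt{10}}{15},\qquad A=\frac{6-3\eta}{1+3\eta^2},\qquad \frac1{L^2}=A(1+15\eta^2).\tag{29}$$

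### 3.3 Solutions with 3-form fluxes

The torus in (5) acts freely and has a constant metric. The TsT transformation of Lunin and Maldacena [10] therefore maps each solution (16) to a smooth solution. In the string frame it acts by

$$
|\zeta|^2\to\frac{|\zeta|^2}{1+b^2},\qquad B=\frac b{1+b^2}\,e^{78},\qquad e^{2\phi}=\frac{g_s^2}{1+b^2},\tag{30}
$$

and it generates a Ramond–Ramond 3-form proportional to $b\gamma\psi_-$. We thus obtain a three-parameter family. Its equilateral members form the one-parameter family of [2], which explains why the $AdS_2$ radius found there does not depend on $b$.

The same observation gives the general solution of the three algebraic equations in section 3.1 of [2], which was left open there. Once their constraint on $\gamma^2$ is substituted, these equations involve the fibre radii $\tilde\lambda,\hat\lambda$ and the flux parameter $b$ only through $(1+b^2)\tilde\lambda^2$ and $(1+b^2)\hat\lambda^2$. They are therefore equivalent to the equations with $b=0$. By section 3.2 they have exactly three branches, with $4\lambda^2$ a positive root of (27) or (28).

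### 3.4 Supersymmetry

We now show that (16) has no Killing spinor when $\Delta\neq0$. Let $\Gamma(\cdot)$ denote the Clifford action of a form. Write $\Gamma(e_0)=\epsilon_0$ and $\Gamma(e_i)=\mathrm i\epsilon_i$, where the four $\epsilon$'s commute and square to one. Using the chirality of the spinor $\varepsilon$, the gravitino equation is
$$\nabla_M\varepsilon+\tfrac{\mathrm i}8\,\epsilon_0\Gamma(\omega)\Gamma_M\varepsilon=0 .$$

The Lie derivative of a Killing spinor along the Killing vector dual to $e^a$ is therefore algebraic, $\mathcal L_a\varepsilon=M_a\varepsilon$, with

$$
M_a=\tfrac14\Big(\epsilon_0g_0^a+\mathrm i\sum\epsilon_ig_i^a\Big)
+\tfrac18\epsilon_0\sum\epsilon_i\,\xi_i^b\Gamma_b\Gamma_a-\tfrac{\mathrm i}8\epsilon_0\gamma\,\Gamma(\psi_+)\Gamma_a .\tag{31}
$$

The torus is compact. If Killing spinors exist, $M_7$ and $M_8$ must then have a common eigenvector with imaginary eigenvalues.

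Fix the eigenvalue of $\epsilon_0$, and let $V_0$ be the subspace on which $\epsilon_1=\epsilon_2=\epsilon_3$. The operator $\Gamma(\psi_+)$ is invertible on $V_0$ and vanishes on its complement. Hence $M_a$ preserves $V_0$ and each of the other joint eigenspaces of the $\epsilon_i$. On each of these blocks its Hermitian part is the scalar $\frac18\epsilon_0\big(2g_0^a+\sum\epsilon_i\xi_i^a\big)$, which must vanish. Since $\sum\xi_i=0$, there are two cases.

Outside $V_0$ we need $g_0=\pm\xi_i$ for some $i$. This means $g_i=-2g_j$ or $g_i=-2g_k$, which forces $\Delta=0$.

On $V_0$ we need $g_0=0$, and then only the last term of (31) survives. In this case $M_7$ and $M_8$ are invertible and anticommute, so they have no common eigenvector. Supersymmetry is therefore completely broken.

## 4 Type IIB on $N(p,q)$

Let $p,q$ be coprime integers and put
$$(n_1,n_2,n_3)=(p,q,-p-q),\qquad \nu=p^2+pq+q^2,\qquad P=|pq(p+q)| .$$
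The Aloff–Wallach space $N(p,q)$ is the quotient of $SU(3)$ by the circle generated by $\mathrm i\,\mathrm{diag}(n_1,n_2,n_3)$. Its fourth cohomology group is $\mathbf Z_\nu$, so these spaces have infinitely many homotopy types [11].

The general $AdS_3$ ansatz with $SU(3)\times U(1)$ symmetry is

$$
ds_{10}^2=ds^2_{AdS_3}+\sum x_i|E^i|^2+(e^7)^2,\qquad F_5=(1+*)\,\mathrm{vol}_3\wedge f,\tag{32}
$$

where $e^7=\ell(q\theta_1-p\theta_2)$ and $f=\sum f_ie_i$.

An $AdS_3$ of radius $L_3=2L$ can be written as $ds_2^2+(e^8)^2$ with $de^8=\pm e_0/L$. The local equations of section 3 therefore apply, with $z_i=\ell n_i$, $\xi_i=\mathrm if_i$, $\gamma=0$ and $g_0=\pm\mathrm i/L$. Our proof of (16) did not assume $\Delta\ne0$. For real $z_i$, equation (18) gives $\Sigma^2=\sum g_i^2=1/L^2$, which is the required value of $g_0$. Hence for every $P\neq0$ we obtain the solution

$$
\boxed{\;x_i=\ell^2n_i^2,\qquad f_i=\frac2\ell\Big(\frac1{n_j}-\frac1{n_k}\Big),\qquad L_3=\frac{\ell P}\nu .\;}\tag{33}
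$$

For $p=q=\ell=1$ this has $x_3=4$, $f=3(e_1-e_2)$ and $R_{\mu\nu}=-\frac92\eta_{\mu\nu}$, in agreement with the solution of [2].

There are no other solutions of the form (32). To show this we first solve for the $g_i^2$ and then impose the linear relation among the $g_i$, as is done for the M-theory equations in [7].

By (6), (10) and (11), the real vectors $t$, $g$ and $f$ are mutually orthogonal. By (13) and (14), $|f|^2=2|g|^2$. Scale again to $\tau_2=1$, with $u=\sum t_i^2$. Orthogonality then gives $g_i^2+\frac12f_i^2=|g|^2(1-t_i^2/u)$. Summing (12) gives $|g|^2=6-u$, and (12) itself becomes

$$
t_i^2g_i^2=4\tau_3t_i+\frac{u-2}u\,\chi_i,\qquad \chi_i=t_i^2(2t_i^2-u).\tag{34}
$$

Define the bilinear form $H(Y,Y')=\sum Y_i\sum Y'_i-2\sum Y_iY'_i$. The relation $\sum t_ig_i=0$ implies $H(Y,Y)=0$ for $Y_i=t_i^2g_i^2$. Newton's identities give

$$
\begin{gathered}
H(t,t)=2-u,\qquad H(t,\chi)=u(2-u)\tau_1-(6u+4)\tau_3,\\
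H(\chi,\chi)=u^2(4-u^2-8\tau_1\tau_3)-8u\tau_3^2 .
\end{gathered}
$$

Combining these with (34), we find

$$
H(Y,Y)=\frac{2-u}u\Big(u\big[(u-2)\tau_1+8\tau_3\big]^2+8\tau_1^2\tau_3^2\Big).\tag{35}
$$

The last factor is positive, so $u=2$. Equation (34) then gives $g_i^2=4/x_i$, that is, $x_i=\ell^2n_i^2$. The form $f$ is fixed up to sign by orthogonality. Thus (33) is the unique solution when $P\neq0$, and the ansatz has no solution on $N(1,-1)$.

Next we quantize the flux. The internal volume is $V_7=\pi^4\ell^7P^2$. The generator of $H^2(N(p,q),\mathbf Z)$ is $d\vartheta/2\pi$, where $\vartheta=\sum n_i\theta_i/2\nu$. Using $\sum n_jn_k(n_j-n_k)^2=-4\nu^2$, the flux through the dual five-cycle is
$$\frac{V_7}{2\pi}\,|\langle d\vartheta,f\rangle|=4\pi^3\nu\ell^4 .$$
Hence $\nu\ell^4=4\pi g_s\ell_s^4Q$, and the Brown–Henneaux central charge [12] is

$$
c=\frac{3L_3V_7}{2G_{10}}=3Q^2\left(\frac{|pq(p+q)|}{p^2+pq+q^2}\right)^3 .\tag{36}
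$$

These vacua are not supersymmetric. Integrability of the gravitino equation along $AdS_3$ requires $|\sum\epsilon_if_i|=4/L_3=2|\Sigma|$. Since $\sum f_i=0$, this means $g_j-g_k=\pm\Sigma$ for some $i$. That happens only for $N(1,1)$, where supersymmetry was excluded in [2].

Finally, consider a probe D3-brane wrapped on a smooth closed surface $\mathcal C\subset N(p,q)$. It is a domain wall in $AdS_3$, and it can nucleate only if its charge exceeds its tension in the sense of [13], namely if $|\int_{\mathcal C}f|>(2/L_3)\,\mathrm{Area}(\mathcal C)$. We exclude this with a calibration, a method applied to other non-supersymmetric vacua in [14].

By permuting the $n_i$ and changing their overall sign we may take $p,q>0$. Let $\mu=(q-p)/(q+p)$. Substituting (33) gives

$$
f+\mu\,de^7=\Sigma\,(e_1-e_2+\mu\,e_3),\qquad |\Sigma|=2/L_3 .\tag{37}
$$

Since $|\mu|<1$, Wirtinger's inequality bounds the form in parentheses by the area element. The exact term integrates to zero, so

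$$
\Big|\int_{\mathcal C}f\Big|\le\frac2{L_3}\,\mathrm{Area}(\mathcal C).\tag{38}
$$

The inequality is in fact strict. Equality would require $e^7=E^3=0$, $E^1=A_1\,dv$ and $\bar E^2=A_2\,dv$ on $\mathcal C$, where $v$ is a local complex coordinate. Then $dE^3=0$ gives $\bar A_1A_2=0$ by (1), while $de^7=0$ gives $g_1|A_1|^2=g_2|A_2|^2$. Together these force $A_1=A_2=0$, which is impossible. Every smooth wrapped D3-brane is therefore subextremal.

## 5 Conclusions

We found a two-parameter family of exact non-supersymmetric type IIB solutions, labelled by the shape of a triangle. Its centre is the Einstein $AdS_2\times SU(3)$ solution. Its collinear limits give $AdS_3$ vacua on infinitely many seven-manifolds, of which $N(1,1)$ is the simplest. The metrics, fluxes, entropies and central charges are all elementary functions of the sides of the triangle. We also classified the invariant five-form solutions without rotation, both over $AdS_2$ and over $AdS_3$, and found a further direct product solution with $SO(3)$ squashing.

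We have not classified all rotating solutions of (9)–(15), nor determined whether our horizons extend to complete black holes. The bound (38) removes one decay channel of the $AdS_3$ vacua but does not establish their stability. Their Kaluza–Klein spectra and their other brane decays remain to be studied, and would test the conjecture of [1] on an infinite explicit family.
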